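\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\fsp}{f_{\mathcal{SP}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\begin{center}
{\Large\bf On the Optimal Regularity of the Spherical Hausdorff Measure in Step 2 Corank 2 sub-Riemannian Geometry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the degree of differentiability of the spherical Hausdorff measure for step 2, corank 2 sub-Riemannian structures. Its density is always $\CC^{3,1}$, and for an open dense set of structures it is $\CC^4$ on the whole manifold. In rank at most 5 it is always $\CC^4$. These degrees are optimal: in every rank $\ge6$ the density may fail to be $\CC^4$, and in every rank $\ge4$ it fails to be $\CC^5$ for an open set of structures. This answers a question of Barilari, Boscain and Gauthier.
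\end{abstract}

\noindent{\bf subjclass: 53C17, 49J15, 58C35}

\section{Introduction}

Let $s=(\Delta,g)$ be a smooth sub-Riemannian structure of rank $p$ and corank $k$ on a manifold $M$ of dimension $n=p+k$. We assume throughout that $\Delta+[\Delta,\Delta]=TM$. Unless otherwise stated $k=2$, and $\mathcal S$ is the space of such structures, with the Whitney $\CC^\infty$ topology.

We study the density $\fsp$ of the spherical Hausdorff measure with respect to the Popp measure \cite{mont}. Agrachev, Barilari and Boscain \cite{AB} expressed it through the volume of the unit ball of the nilpotent approximation. In corank 1 they proved that it is $\CC^3$, that it is $\CC^4$ along curves, and that it need not be $\CC^5$.

In corank 2, Barilari, Boscain and Gauthier \cite{BBG} computed the optimal synthesis of the nilpotent approximation and deduced that $\fsp$ is generically $\CC^1$ for $p=4$. They left open the question of its true degree of differentiability. The best answer we know of is that of Boscain and Gauthier \cite{BG}: $\fsp$ is always $\CC^1$, and generically $\CC^2$ outside a stratified set of codimension 7, which comes from triple eigenvalues.

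We settle the question with the following two results. As usual, $\CC^{j,1}$ means $\CC^j$ with locally Lipschitz derivatives of order $j$.

\begin{theorem}\label{th1} (step 2, corank 2)

1. The density $\fsp$ is always $\CC^{3,1}$.

2. If $p\le5$, it is always $\CC^4$. For every $p$, there is an open dense subset of $\mathcal S$ for which it is $\CC^4$ on the whole of $M$.
\end{theorem}

\begin{theorem}\label{th2} (optimality) Let $M$ be an open ball of $\R^{p+2}$.

1. For every $p\ge6$ there is a structure in $\mathcal S$ for which $\fsp$ is not $\CC^4$.

2. For every $p\ge4$ there is a nonempty open subset of $\mathcal S$ for which $\fsp$ is not $\CC^5$. If $p\ge5$, it is not even $\CC^{4,1}$ for these structures.
\end{theorem}

\begin{remark}
The proof of Theorem \ref{th1} also shows that in corank 1 the density is always $\CC^{4,1}$. This closes the gap between $\CC^3$ and $\CC^5$ left in \cite{AB}. For $p=3$, $k=2$, the density is constant \cite{AB}. We claim nothing in corank $\ge3$.
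\end{remark}

The idea is as follows. The volume of the nilpotent ball is the integral of a Jacobian over a convex set of covectors, whose boundary is singular where the largest eigenvalue of a certain matrix is multiple. It was observed in \cite{BG} that the Jacobian vanishes to second order at such points. We show that the \emph{derivative} of the volume is the integral, over the same set, of the same Jacobian times an analytic weight, which gains one derivative. We then estimate everything in terms of the gap between the two largest eigenvalues. No normal form is needed, and all multiplicities are treated together. The fourth derivative can only be discontinuous when the largest eigenvalue is multiple in infinitely many directions, and this has codimension greater than $n$ as soon as $p\ge5$.

Section \ref{pre} recalls the formula of \cite{AB} for the density and the formula of Li \cite{Li} and Li--Zhang \cite{LZ} for the distance. Theorems \ref{th1} and \ref{th2} are proved in Sections \ref{pr1} and \ref{pr2}. The technical tools are in the appendix: the distance formula (\ref{a-dist}), some Gaussian integrals (\ref{a-gauss}), a logarithmic expansion (\ref{a-log}) and the codimension count (\ref{a-codim}).

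\section{Prerequisites}\label{pre}

In this section and in Sections \ref{var} and \ref{c31} we allow $k\in\{1,2\}$. The letters $c,K$ stand for positive constants, which may change from line to line, and $\la\cdot,\cdot\ra$ is the Hermitian product of $\mathbb C^p$.

\subsection{Nilpotent approximation and Popp measure}

Let $\mathcal U$ be the set of linearly independent $k$-tuples $L=(L_a)$ in $so(p)$. For $L\in\mathcal U$, let $d_L^2(x,y)$ be the minimum of $\int_0^1|u|^2$ over the controls that steer
\[
\dot x=u,\qquad \dot y_a=\tfrac12\la L_ax,u\ra
\]
from the origin to $(x,y)\in\R^p\times\R^k$ in time 1. Let $V(L)$ be the Lebesgue measure of $\{d_L\le1\}$.

Choose a local orthonormal frame $(X_i)$ of $\Delta$ and a local frame $(\omega_a)$ of its annihilator. The nilpotent approximation at $\xi\in M$ is the system above, with $\la L_a(\xi)e_i,e_j\ra=\omega_a([X_i,X_j])(\xi)$. Its Popp measure is the Lebesgue measure times a smooth positive function of $\xi$.

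\begin{theorem}\cite{AB}
The value $\fsp(\xi)$ is $2^{p+2k}$ divided by the Popp volume of the unit ball of the nilpotent approximation at $\xi$.
\end{theorem}

Thus $\fsp$ has exactly the regularity of $\xi\mapsto V(L(\xi))$. For our examples, note that any smooth family $y\mapsto L(y)\in\mathcal U$ occurs along $\{x=0\}$ for the frame
\begin{equation}\label{real}
X_i=\partial_{x_i}+\tfrac12\sum_a\la L_a(y)x,e_i\ra\,\partial_{y_a}.
\end{equation}

\subsection{The distance}

For $\lambda\in\R^k$ put $H_a=iL_a$ and $H=H(\lambda)=\sum\lambda_aH_a$. This matrix is Hermitian and $\bar H=-H$, so its spectrum is symmetric. Set $\sinc h=\sin h/h$ and
\[
\Omega=\{\lambda:\|H(\lambda)\|<\pi\},\qquad \psi(x,\lambda)=-\la H\cot H\,x,x\ra,\qquad S=\pi-H.
\]
The function $\chi(h)=-h\cot h-\frac{\pi}{\pi-h}-\frac{\pi}{\pi+h}$ is holomorphic for $|h|<2\pi$. Since $x$ is real and $\bar S=\pi+H$,
\begin{equation}\label{pole}
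\psi=2\pi\la S^{-1}x,x\ra+\la\chi(H)x,x\ra .
\end{equation}

The next lemma is contained in \cite{Li,LZ}, and is a form of the synthesis of \cite{BBG}. A short proof is included in Appendix \ref{a-dist}.

\begin{lemma}\label{dist}
(i) The function $\psi(x,\cdot)$ is convex on $\Omega$. If $\lambda\in\Omega$, $4y=\nabla_\lambda\psi(x,\lambda)$ and $x=\sinc(H)v$, then $d_L^2(x,y)=4\lambda\cdot y-\psi(x,\lambda)=|v|^2$.

(ii) For almost every $x$, the map $\nabla_\lambda\psi(x,\cdot)$ is a bijection from $\Omega$ onto $\R^k$.
\end{lemma}

\subsection{Resonances}\label{res}

For a unit vector $\theta\in\R^k$, let $\mu_1\ge\mu_2\ge\dots$ be the eigenvalues of $H(\theta)$. Put
\[
A(\theta,L)=\pi/\mu_1,\qquad \gamma(\theta,L)=\mu_1-\mu_2 .
\]
Then $\Omega=\{r\theta:0\le r<A\}$. We call $\theta$ \emph{resonant} for $L$ if $\gamma=0$. For $k=2$, let $\mathcal T\subset\mathcal U$ be the set of pairs with infinitely many resonant directions. By semialgebraicity, all but finitely many resonant directions of a given $L$ lie in open arcs of resonant directions.

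Let $N\in so(p)$ be nonzero. Let $E$ be the eigenspace of the largest eigenvalue $\mu$ of $iN$, let $m=\dim E$, and let $\Pi$ be the orthogonal projection on $E$. Since $E\perp\bar E$, every Hermitian operator $C$ on $E$ is the restriction of an element of $i\,so(p)$, namely $C-\bar C$. We use the following standard facts of perturbation theory \cite{Kato}.

(P1) Near $N$, the matrices for which the largest eigenvalue keeps multiplicity $m$ form a submanifold of codimension $m^2-1$. Its tangent space is the set of $N'$ such that $\Pi\, iN'\,\Pi$ is scalar on $E$. In particular, the set $\mathcal D$ of nonzero matrices with $m\ge2$ is semialgebraic of codimension at least 3.

(P2) For $H'$ Hermitian, the first order coefficients of the eigenvalues of $iN+sH'$ issued from $\mu$ are the eigenvalues of $\Pi H'\Pi$ on $E$. If they all vanish, the second order coefficients are the eigenvalues of $\Pi H'(\mu-iN)^{-1}(1-\Pi)H'\Pi$ on $E$.

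(P3) Where $\gamma>0$, the function $A$ is analytic, and $|D_L^jA|\le K\gamma^{1-j}$ for $j\ge1$, locally uniformly on $\mathcal U$. Indeed, a complex perturbation of norm at most $\gamma/4$ leaves exactly one eigenvalue within $\gamma/2$ of $\mu_1$, and Cauchy's inequalities apply.

\section{Proof of Theorem \ref{th1}}\label{pr1}

\subsection{First variation of the volume}\label{var}

A dot denotes the derivative in a direction $\dot L\in so(p)^k$ at fixed $(x,\lambda)$, and $\psi_{ab}=\partial_{\lambda_a}\partial_{\lambda_b}\psi$. Let $v$ be a standard Gaussian vector of $\R^p$, and let $\EE$ denote expectation.

\begin{proposition}\label{first}
The function $V$ is $\CC^1$ on $\mathcal U$, and
\[
DV(L)\dot L=c\int_\Omega\Phi\,d\lambda,\qquad
\Phi=\det(\sinc H)\;\EE\big[\dot\psi\,\det(\psi_{ab})\big].
\]
Here the derivatives of $\psi$ are evaluated at $x=\sinc(H)v$, and $c$ depends only on $p$ and $k$.
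\end{proposition}

\noindent{\bf Proof.} By homogeneity, $V(L)=c\int e^{-d_L^2/2}dx\,dy$. By Lemma \ref{dist}, for almost every $x$ and all $y$,
\begin{equation}\label{max}
d_L^2(x,y)=\max_{\lambda\in\Omega}\,\big(4\lambda\cdot y-\psi(x,\lambda)\big),
\end{equation}
with a unique maximizer. As $d_L$ is continuous, $d_L^2(x,\cdot)$ is Lipschitz for every $x$, with constant $4\sup_\Omega|\lambda|$.

An optimal control for $L$ reaching $(x,y)$ reaches, for a nearby $L'$, a point $(x,y')$ with $|y'-y|\le K|L'-L|\,d_L^2(x,y)$. Exchanging also the roles of $L$ and $L'$, we get
\[
|d_{L'}^2-d_L^2|\le K|L'-L|\,d_L^2 .
\]
So the difference quotients of $e^{-d_L^2/2}$ are dominated by an integrable function.

Fix $(x,y)$ as in (\ref{max}), with maximizer $\lambda$. When $L'\to L$, the concave function to be maximized for $L'$ has an interior maximum at points tending to $\lambda$. By Lemma \ref{dist}(i) this maximum is $d_{L'}^2(x,y)$. By the envelope theorem, the derivative of $d_L^2(x,y)$ in the direction $\dot L$ is $-\dot\psi(x,\lambda)$. Hence $V$ has the directional derivative $c\int\dot\psi\,e^{-d_L^2/2}dx\,dy$.

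The substitutions $y=\frac14\nabla_\lambda\psi$ and $x=\sinc(H)v$ give the formula. It is continuous in $L$, because $A$ is continuous and $\Phi$ is analytic near $\bar\Omega$, as we check next. \hfill$\square$

\medskip
Put $\delta=\det S$, and let $\adj S=\delta S^{-1}$ be the adjugate matrix. Put also
\[
z=S^{-1}x=\beta(H)v,\qquad \beta(h)=\frac{\sin h}{h(\pi-h)} .
\]
The function $\beta$ is entire, with $\beta(\pi)=\beta(0)=1/\pi$ and $\beta(-\pi)=0$. Differentiating (\ref{pole}) gives
\begin{align}
\dot\psi&=2\pi\la\dot Hz,z\ra+\la D\chi(H)[\dot H]x,x\ra,\label{dot}\\
\Gamma_{ab}:=\delta\,\psi_{ab}&=4\pi\re\la(\adj S)H_az,H_bz\ra+\delta\,\la D^2\chi(H)[H_a,H_b]x,x\ra.\label{Gam}
\end{align}
Moreover $\det(\sinc H)=\delta^2\Theta$, where $\Theta$ is analytic and positive for $\|H\|<2\pi$. Therefore
\begin{equation}\label{Phi}
\Phi=\Theta\,\delta^{2-k}\,\EE[\dot\psi\det\Gamma]
\end{equation}
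is analytic in $(\lambda,L)$ on $\{\|H\|<2\pi\}$. It is even in $\lambda$ and linear in $\dot L$.

Where $\dim\ker S\ge2$ we have $\adj S=0$, so $\delta$ vanishes to order 2 and $\Gamma$ vanishes. By (\ref{Phi}), \emph{$\Phi$ vanishes to order at least $4-k$ in $(\lambda,L)$ at all such points}.

\subsection{Proof of the $\CC^{3,1}$ result}\label{c31}

We prove that $V$ is $\CC^{5-k,1}$. Let $L$ vary in a small ball of $\mathcal U$, and fix $\dot L$. In polar coordinates,
\[
DV(L)\dot L=c\int W(\theta,L)\,d\theta,\qquad W=G(A(\theta,L),\theta,L),
\]
where $G(r,\theta,L)=\int_0^r\Phi(\rho\theta,L)\rho^{k-1}d\rho$ is analytic.

Suppose that $0<\gamma<\mu_1$, and let $e$ be a unit eigenvector of $H(\theta)$ for $\mu_2>0$. Define $N\in so(p)$ by $iN=ee^*-\bar e\bar e^*$, and let $L_a^*=L_a+\gamma\theta_aN$. Then $\theta$ is resonant for $L^*$, with the same value of $A$, and $|L-L^*|\le K\gamma$. Taylor's formula at $(A\theta,L^*)$ gives
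\begin{equation}\label{van}
|D^j\Phi(A\theta,L)|\le K\gamma^{4-k-j},\qquad 0\le j\le4-k .
\end{equation}
When $\gamma\ge\mu_1$, the gap is bounded below and (\ref{van}) is trivial.

Let $1\le\nu\le5-k$ and $\gamma>0$. By the chain rule, $D_L^\nu W$ is the sum of $(D_L^\nu G)(A,\theta,L)$ and of finitely many terms
\begin{equation}\label{terms}
(\partial_r^iD_L^lG)(A,\theta,L)\;D_L^{j_1}A\cdots D_L^{j_i}A,
\end{equation}
where $i\ge1$, $j_1,\dots,j_i\ge1$ and $l+j_1+\dots+j_i=\nu$. The first factor is a derivative of $r^{k-1}\Phi$ of order $j=i+l-1\le4-k$, so it is $O(\gamma^{4-k-j})$. By (P3), the product of the other factors is $O(\gamma^{j+1-\nu})$. Each term (\ref{terms}) is thus $O(\gamma^{5-k-\nu})$, and is bounded uniformly in $\theta$.

For fixed $\theta$, the set $\{\gamma=0\}$ is closed and has codimension at least 3, by (P1). Almost every line parallel to a coordinate axis misses it. So the bounded functions $D_L^\nu W$ are the distributional derivatives of $W(\theta,\cdot)$. Integrating in $\theta$, we see that $DV$ has bounded distributional derivatives up to order $5-k$. Hence $V$ is $\CC^{5-k,1}$. \hfill$\square$

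\subsection{The integrand near a double eigenvalue}\label{loc}

From now on $k=2$. Consider a base point $(\lambda_0,L^0)$ with $\lambda_0\in\partial\Omega$, at which $E=\ker S$ has dimension 2. Let $\Pi$ be the projection on this fixed space. We write $O_j$ for a function of $(\lambda,L)$ that vanishes to order $j$ at the base point.

A linear change of the variables $\lambda$ multiplies $\Phi$ by a positive constant, so we may assume that $\lambda_0=(1,0)$. In the definitions below, $H_1,H_2,\dot H$ are taken at the base point; thus $H_1=\pi$ on $E$.

Let $\sigma=\Pi S|_E$, which is $O_1$, and let $\sigma^\#$ be its $2\times2$ adjugate. Let $S''$ be the restriction of $\pi-H_1$ to $E^\perp$, and $\kappa=\det S''>0$. Block inversion in $E\oplus E^\perp$ gives
\begin{equation}\label{adj}
\delta=\kappa\det\sigma+O_3,\qquad
\adj S=\kappa\begin{pmatrix}\sigma^\#+O_2&O_2\\O_2&\det\sigma\,(S'')^{-1}+O_3\end{pmatrix}.
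\end{equation}

Write $v=\zeta+\bar\zeta+v''$, with $\zeta=\Pi v$. Then $\zeta$ is a standard complex Gaussian vector of $E$, independent of $v''$. At the base point, $z=\zeta/\pi+\beta(H_1)v''$ and $x=\sinc(H_1)v''$. Define
\[
B=\tfrac1\pi\Pi H_2|_E,\qquad C=\tfrac1\pi\Pi\dot H|_E,\qquad w=\Pi H_2\beta(H_1)v'' .
\]
At the base point we then have $\Pi H_1z=\zeta$ and $\Pi H_2z=B\zeta+w$, and (\ref{dot}) takes the value
\begin{equation}\label{dot0}
\dot\psi_0=2\la C\zeta,\zeta\ra+4\re\la\dot H\beta(H_1)v'',\zeta\ra+\omega(v''),
\end{equation}
where $\omega$ is a quadratic form. From (\ref{Gam}), (\ref{Phi}) and (\ref{adj}),
\begin{equation}\label{lead}
\Phi=c\;\EE\big[\dot\psi_0\,\mathcal G(\zeta,B\zeta+w)\big]+O_3,
\end{equation}
where $\mathcal G$ is the Gram determinant
\[
\mathcal G(\zeta,\eta)=\la\sigma^\#\zeta,\zeta\ra\la\sigma^\#\eta,\eta\ra-\big(\re\la\sigma^\#\zeta,\eta\ra\big)^2 .
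\]

\subsection{Proof of the $\CC^4$ result}

Define $Z(\theta,L)$ as $D_L^3W$ if $\gamma>0$, and as $(D_L^3G)(A,\theta,L)$ if $\gamma=0$. By Section \ref{c31}, $Z$ is locally bounded, and $c\int Z\,d\theta$ is the third distributional derivative of $DV\dot L$. By dominated convergence, this integral is continuous at $L^0$ provided that $Z(\theta,\cdot)$ is continuous at $L^0$ for almost every $\theta$.

Now $Z(\theta,\cdot)$ is continuous at $L^0$ in two cases:

(a) $\theta$ is not resonant for $L^0$;

(b) $\theta$ is resonant for $L^0$, and $\Phi$ vanishes to order 3 at $(A\theta,L^0)$.

\noindent In case (b), $D^2\Phi$ tends to 0 at this point. So Taylor's formula gives (\ref{van}) with a constant $K$ that tends to 0 as $L\to L^0$, and the terms (\ref{terms}) with $\nu=3$ tend to 0.

By (a), \emph{$V$ is $\CC^4$ on $\mathcal U\setminus\overline{\mathcal T}$}.

\medskip\noindent{\bf The case $p\le5$.} It is enough to check (b) when $\theta$ lies in an open arc of resonant directions. Here $\dim E=2$, and the largest eigenvalue of $H_1+sH_2$ is double for all small $s$. By (P2), $B$ is scalar. Changing the second basis vector of the $\lambda$-plane, we may assume that $B=0$.

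Let $T:E\to\bar E$ and $T_0:E\to\ker H_1$ be the corresponding blocks of $H_2$. By (P2) again, $\frac1{2\pi}T^*T+\frac1\pi T_0^*T_0$ is scalar. In conjugate orthonormal bases of $E$ and $\bar E$, the matrix of $T$ is skew-symmetric of size 2, so $T^*T$ is scalar. Hence $T_0^*T_0$ is scalar. Its rank is at most $\dim\ker H_1\le1$, so $T_0=0$.

Thus $w=0$, and (\ref{lead}) gives $\Phi=O_3$. This proves that $V$ is $\CC^4$ on $\mathcal U$.

\medskip\noindent{\bf The case $p\ge6$.} The pair $L(\xi)$ depends submersively on the 1-jet of the frame at $\xi$. A change of frames acts on it through $O(p)\times GL(2)$, which preserves $\overline{\mathcal T}$. By Lemma \ref{codim} in the appendix, the 1-jets of structures with $L(\xi)\in\overline{\mathcal T}$ therefore form a closed stratified set of codimension at least $p+4>n$. By Thom's transversality theorem \cite{GG}, the structures whose 1-jet avoids this set form an open dense subset of $\mathcal S$. For them $\fsp$ is $\CC^4$ on $M$. \hfill$\square$

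\section{Proof of Theorem \ref{th2}}\label{pr2}

We write $\partial_C$ for the derivative with respect to $\sigma$ in the direction $C$, and $I$ for the identity of $E$. We set
\[
F_w(\sigma)=\tfrac12\det\sigma\,\la\sigma^\#w,w\ra .
\]
Along a curve $L(t)$, the function $\Phi$ is taken with $\dot L=L'(t)$.

\subsection{Crossing of two eigenvalues}\label{cross}

As in the corank 1 example of \cite{AB}, we first let two eigenvalues cross. Let $L(t)$ be a smooth curve in $\mathcal U$. Suppose that the two largest eigenvalues of $H(\theta)$ are strictly larger than the others and that, up to order, they are smooth functions $\mu_\pm(\theta,t)$ with $\mu_+-\mu_-=t\,\ell(\theta)$. Put $A_\pm=\pi/\mu_\pm$.

By Proposition \ref{first}, $\frac{d}{dt}V(L(t))=U_\pm(t)$ for $\pm t\ge0$, where $U_+$ and $U_-$ are smooth near 0 and
\begin{equation}\label{jump}
U_+-U_-=c\int\sgn\ell(\theta)\int_{A_-}^{A_+}\Phi\,r\,dr\,d\theta .
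\end{equation}
If this difference vanishes to order exactly $j$ at $t=0$, then $V(L(t))$ is not $\CC^{j+1}$.

To compute the inner integral, use Section \ref{loc} at the base point $(r_0\theta,L(0))$, where $r_0=A_\pm(\theta,0)$. By (P2), the eigenvalues of $\pi C$ are $r_0\,\partial_t\mu_\pm(\theta,0)$. Set
\[
\varrho=\pi(r/r_0-1)+\tfrac\pi2t\tr C,\qquad \epsilon=\epsilon_1t,\qquad \epsilon_1=r_0\ell(\theta)/2 .
\]
In an orthonormal eigenbasis $e_+,e_-$ of $C$ we have, to first order,
\[
\sigma=\diag(-\varrho-\epsilon,\,-\varrho+\epsilon),
\]
and $r=A_\pm$ corresponds to $\varrho=\mp\epsilon$. On these matrices $\partial_I=-\partial_\varrho$, and $\pi\partial_C+\epsilon_1\partial_\epsilon$ is a multiple of $\partial_\varrho$. So, for every polynomial $F$ divisible by $\det\sigma$ and every $\alpha\in\R$,
\begin{equation}\label{parts}
\int_\epsilon^{-\epsilon}(\alpha\partial_I+\partial_C)F\,d\varrho=-\frac{\epsilon_1}{\pi}\,\frac{d}{d\epsilon}\int_\epsilon^{-\epsilon}F\,d\varrho .
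\end{equation}

\subsection{Failure of $\CC^4$ for $p\ge6$}

Adding zero rows and columns to $L$ adds a Euclidean term to $d_L^2$, and multiplies $V$ by a constant. So we may take $p=6$. The symmetric matrix
\[
R(\lambda)=\begin{pmatrix}\lambda_1&\frac12\lambda_2&0\\[1mm]\frac12\lambda_2&\frac12\lambda_1&\frac{\sqrt3}2\lambda_2\\[1mm]0&\frac{\sqrt3}2\lambda_2&-\lambda_1\end{pmatrix}
\]
has eigenvalues $|\lambda|$, $-|\lambda|$ and $\lambda_1/2$. Put $R_t=R(\lambda)+t\lambda_1$, and define $L(t)$ by
\[
\lambda_1L_1(t)+\lambda_2L_2(t)=\begin{pmatrix}0&R_t\\-R_t&0\end{pmatrix}.
\]
In a fixed unitary basis, $H=R_t\oplus(-R_t)$. Section \ref{cross} applies with $\mu_\pm=1\pm t\theta_1$, $\ell=2\theta_1$ and $r_0=\pi$. As second basis vector of the $\lambda$-plane we take $\pi\theta^\perp$, where $\theta^\perp$ is a unit vector orthogonal to $\theta$.

Let $f_+,f_-,f_0$ be unit eigenvectors of $R(\theta)$ for the eigenvalues $1$, $-1$ and $\nu=\theta_1/2$. Then $e_+=(f_+,0)$ and $e_-=(0,f_-)$. Put $R'=R(\theta^\perp)$. The matrix $R(\theta)+sR'$ has the eigenvalues $\pm\sqrt{1+s^2}$. Expanding them to first order gives $B=0$, and to second order,
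\[
\frac12=\frac12|\la R'f_+,f_-\ra|^2+\frac{|\la R'f_\pm,f_0\ra|^2}{1\mp\nu}.
\]
Hence $|\la R'f_\pm,f_0\ra|^2=\varkappa\,(1\mp\nu)$, where $\varkappa(\theta)\ge0$ is continuous and $\varkappa(1,0)=\frac12$. The components $w_\pm$ of $w$ therefore satisfy
\[
\EE|w_\pm|^2=\pi^2\beta(\pm\pi\nu)^2\varkappa\,(1\mp\nu)=\frac{\varkappa\,\sinc^2(\pi\nu)}{1\mp\nu}.
\]
So $\theta_1\,\EE(|w_+|^2-|w_-|^2)$ is nonnegative, and is positive near $\theta=(1,0)$.

Since $\mathcal G(\zeta,w)$ is even in $\zeta$, the middle term of (\ref{dot0}) does not contribute to (\ref{lead}). By Lemma \ref{gauss},
\[
\Phi=c\,\EE\big[(\alpha\partial_I+\partial_C)F_w\big]+O_3,\qquad \alpha=\tr C+\tfrac12\omega(v'').
\]
A direct integration gives $\int_\epsilon^{-\epsilon}F_w\,d\varrho=\frac23\epsilon^4(|w_+|^2-|w_-|^2)$. By (\ref{parts}),
\[
\int_{A_-}^{A_+}\Phi\,r\,dr=-c(\theta)\,\theta_1^4\;\EE(|w_+|^2-|w_-|^2)\;t^3+O(t^4),\qquad c(\theta)>0 .
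\]
Thus (\ref{jump}) vanishes to order exactly 3, and $V(L(t))$ is not $\CC^4$. The structure (\ref{real}) associated with $y\mapsto L(y_1)$, on a small ball, proves part 1. \hfill$\square$

\subsection{Stable failure of $\CC^5$ for $p=4$}

Write $so(4)=Q\oplus\hat Q$, the sum of two commuting copies of the pure quaternions, normed by $q^2=-|q|^2$. The eigenvalues of $i(q+\hat q)$ are $\pm|\hat q|\pm|q|$.

Start from the structure (\ref{real}) with constant $L=(\hat q_1,\hat q_2)$, an orthonormal pair of $\hat Q$. Identify $\xi\in\R^6$ with $(q_1,q_2)\in Q\times Q$. Near the origin, change the metric by applying to the frame the symmetric matrix $R=1-\frac12(q_1\hat q_1+q_2\hat q_2)$. For the new structure,
\[
L_a(\xi)=R\,\hat q_aR=\hat q_a+q_a+O(|\xi|^2).
\]
For every structure close to this one, the $Q\times Q$ component of $L(\xi)$ is still a local diffeomorphism that takes the value 0. So there is a smooth curve in $M$ along which $L_a(t)=\hat q_a(t)+tq_a^0$, with $(q_1^0,q_2^0)$ orthonormal in $Q$. Section \ref{cross} applies with $\mu_\pm=|\theta_1\hat q_1(t)+\theta_2\hat q_2(t)|\pm t$ and $\ell=2$.

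At a base point, choose the second basis vector so that $H_2$ anticommutes with $H_1$ and $H_2^2=\pi^2$. Then $H_2$ maps $E$ onto $\bar E=E^\perp$. Moreover $v''=0$, $x=O_1$, $z=\zeta/\pi+O_1$ and $S''=2\pi$. By (\ref{Gam}) and (\ref{adj}),
\[
\Gamma_{11}=4\pi\kappa\la\sigma^\#\zeta,\zeta\ra+O_2,\qquad\Gamma_{12}=O_2,\qquad\Gamma_{22}=2\kappa\det\sigma\,|\zeta|^2+O_3 .
\]
As $\dot\psi_0=2\la C\zeta,\zeta\ra$, formula (\ref{Phi}) and Lemma \ref{gauss} give
\[
\Phi=c\,(\tr C\,\partial_I+\partial_C)(\det\sigma)^2+O_4 .
\]
We have $\int_\epsilon^{-\epsilon}(\det\sigma)^2d\varrho=-\frac{16}{15}\epsilon^5$. By (\ref{parts}), the inner integral in (\ref{jump}) equals $c(\theta)t^4+O(t^5)$ with $c(\theta)>0$. Hence $V(L(t))$ is not $\CC^5$. \hfill$\square$

\subsection{Stable failure of $\CC^{4,1}$ for $p\ge5$}

\noindent{\bf The model.} Let $iL_1^0$ have the eigenvalues $\pi,\pi,-\pi,-\pi,0,\dots,0$, and let $\lambda_0=(1,0)$. We choose $L_2^0$ with the following properties:

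(i) $B$ has eigenvalues $B_1\ne B_2$, and $\EE(w_1\bar w_2)\neq0$ in an orthonormal eigenbasis of $B$;

(ii) $\pm\lambda_0$ are the only resonant directions of $L^0$.

\noindent The operator $B$ and the real linear map $v''\mapsto w$ can be prescribed arbitrarily, and $p\ge5$. So (i) holds on a nonempty open set. Property (ii) holds outside $\mathcal D+\R L_1^0$, which has codimension at least 2. After multiplying a basis vector by a phase, we may assume that $\EE(w_1\bar w_2)>0$.

Let $N_1,N_2\in so(p)$ vanish on $\ker L_1^0$, and let $iN_1,iN_2$ act on $E$ as $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&i\\-i&0\end{smallmatrix}\right)$. The model is the structure (\ref{real}) with
\[
L(y)=(L_1^0+y_1N_1+y_2N_2,\;L_2^0).
\]
Along the model curve $y=(t,0)$,
\[
\sigma=\begin{pmatrix}a&-t\\-t&b\end{pmatrix}+O_2,\qquad\delta=\kappa(ab-t^2)+O_3,
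\]
where $a=-\pi(\lambda_1-1+B_1\lambda_2)$ and $b=-\pi(\lambda_1-1+B_2\lambda_2)$.

\medskip\noindent{\bf The singular term.} By the Morse lemma with parameters, there are coordinates $(\tilde a,\tilde b)$ near $\lambda_0$, depending smoothly on $L$ near $L^0$, in which
\[
\delta=\kappa\big(\tilde a\tilde b-\Lambda(L)\big).
\]
They can be chosen so that, along the model curve, $(\tilde a,\tilde b)=(a,b)+O_2$. Along this curve $\Lambda=t^2+O(t^3)$.

Both coordinates decrease along rays from the origin, and $\delta$ vanishes near $\lambda_0$ on each nearby ray. On the ray through the critical point we have $\tilde a\tilde b\ge0$, so $\Lambda\ge0$. It follows that near $\lambda_0$,
\[
\Omega=\{\tilde a>0,\ \tilde b>0,\ \tilde a\tilde b>\Lambda\}.
\]

Let $L(t)$ be a curve $\CC^\infty$-close to the model curve, such that $L(0)$ has a resonant direction near $\lambda_0$. The corresponding point of $\partial\Omega$ is a critical zero of $\delta$. Hence $\Lambda(L(0))=0$, and $\Lambda=\Lambda_2t^2+O(t^3)$ with $\Lambda_2$ close to 1. Let $\phi(\tilde a,\tilde b,t)$ be $\Phi$ multiplied by the Jacobian of the coordinates. It vanishes to order 2 at the origin.

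Apply a partition of unity to the integral in Proposition \ref{first}. By (ii), the part away from $\pm\lambda_0$ is smooth in $t$. The two points $\pm\lambda_0$ contribute equally, since $\Phi$ is even. By Lemma \ref{log},
\[
\frac d{dt}V(L(t))=(\text{smooth})+c\,h\,t^4\log|t|+o(t^4),
\]
where $h$ is the coefficient of $t^4$ in $\phi(0,0,t)\Lambda+\frac12\phi_{\tilde a\tilde b}(0,0,t)\Lambda^2$. If $h\ne0$, then $V(L(t))$ is not $\CC^{4,1}$. The number $h$ depends continuously on the curve.

\medskip\noindent{\bf Computation of $h$ for the model curve.} For a quadratic form in $(a,b,t)$, let $\mathcal L$ be the coefficient of $t^2$ plus half the coefficient of $ab$. By (\ref{lead}), $h=c\,\mathcal L\,\EE[\dot\psi_0\,\mathcal G(\zeta,B\zeta+w)]$.

Here $\dot\psi_0=\frac4\pi\re(\zeta_1\bar\zeta_2)+\omega(v'')$ is even in $\zeta$. So we may replace $\mathcal G(\zeta,B\zeta+w)$ by its even part $\mathcal G(\zeta,B\zeta)+\mathcal G(\zeta,w)$. First,
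\[
\mathcal G(\zeta,B\zeta)=(B_1-B_2)^2\big(ab\,|\zeta_1\zeta_2|^2-t^2(\re\zeta_1\bar\zeta_2)^2\big).
\]
Its mean is proportional to $ab-t^2/2$, on which $\mathcal L$ vanishes. Its product with $\re(\zeta_1\bar\zeta_2)$ is odd in $\zeta_2$ and has mean zero. So this term contributes nothing.

Next, we apply Lemma \ref{gauss} to $\mathcal G(\zeta,w)$, with $\partial_I=\partial_a+\partial_b$, $\partial_C=-\frac1\pi\partial_t$ and
\[
F_w=\tfrac12(ab-t^2)\big(b|w_1|^2+a|w_2|^2+2t\re(w_1\bar w_2)\big).
\]
We find $\mathcal L(\partial_IF_w)=0$ and $\mathcal L(\partial_CF_w)=\frac5{2\pi}\re(w_1\bar w_2)$. Hence $h=c\,\EE(w_1\bar w_2)>0$.

\medskip\noindent{\bf Stability.} The matrix $B$ and the two matrices above span the Hermitian operators on $E$ modulo scalars. By (P1), the map $(s,y)\mapsto L_1(y)+sL_2(y)$ is transversal to $\mathcal D$ at the origin. So, for every structure close to the model, there is a small $y^*$ such that the pair at the point $(0,y^*)$ has a resonant direction near $\lambda_0$. Along the curve $t\mapsto(0,y^*+(t,0))$ we still have $h>0$, and $\fsp$ is not $\CC^{4,1}$. This completes the proof of Theorem \ref{th2}. \hfill$\square$

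\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{dist}}\label{a-dist}

(i) Let $\lambda\in\Omega$ and $N=\sum\lambda_aL_a$. Consider the quadratic form
\[
q_\lambda(u)=\int_0^1|u|^2dt-4\lambda\cdot y(1)=\int_0^1\big(|u|^2-2\la Nx(t),u\ra\big)dt .
\]
For controls of mean zero, Wirtinger's inequality gives $q_\lambda(u)\ge(1-\|N\|/\pi)\int|u|^2$. So $q_\lambda$ has a unique minimizer $u_\lambda$ among the controls with $x(1)=x$.

The Euler--Lagrange equation says that $u_\lambda-2Nx(t)$ is constant. Thus $u_\lambda=e^{(2t-1)N}v$ with $x=\sinc(H)v$, and the minimum is $\la u_\lambda(0),x\ra=-\psi(x,\lambda)$. Consequently $\psi(x,\cdot)$ is a maximum of affine functions. It is convex, and its gradient is $4y(1)$ computed for $u_\lambda$.

If $4y=\nabla_\lambda\psi$, then $u_\lambda$ reaches $(x,y)$. Every control reaching $(x,y)$ satisfies $\int|u|^2\ge4\lambda\cdot y-\psi$, with equality for $u_\lambda$, whose energy is $|v|^2$.

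(ii) For $\lambda\in\partial\Omega$, the real vectors orthogonal to $\ker S$ form a subspace of codimension at least 2. Since $\dim\partial\Omega\le1$, the union of these subspaces is a semialgebraic null set.

Let $x$ lie outside this set, and let $\lambda$ tend to a boundary point. Choose $e$ in the kernel of $S$ at that point, with $\la x,e\ra\ne0$. Then $\la S^{-1}x,x\ra\ge|\la x,e\ra|^2/\la Se,e\ra\to\infty$, so $\psi\to+\infty$ by (\ref{pole}). A convex analytic function on a bounded convex domain that blows up at the boundary is strictly convex, and its gradient is a bijection onto $\R^k$. \hfill$\square$

\subsection{Gaussian integrals}\label{a-gauss}

\begin{lemma}\label{gauss}
Let $\zeta$ be a standard complex Gaussian vector of $\mathbb C^2$. For fixed $w\in\mathbb C^2$ and Hermitian $\sigma,C$,
\begin{gather*}
\EE\,\mathcal G(\zeta,w)=\partial_IF_w,\qquad
\EE\big[\la C\zeta,\zeta\ra\mathcal G(\zeta,w)\big]=(\tr C\,\partial_I+\partial_C)F_w,\\
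\det\sigma\;\EE\big[\la C\zeta,\zeta\ra\la\sigma^\#\zeta,\zeta\ra|\zeta|^2\big]=2(\tr C\,\partial_I+\partial_C)(\det\sigma)^2 .
\end{gather*}
\end{lemma}

\noindent{\bf Proof.} For Hermitian $P$ we have $\EE\la P\zeta,\zeta\ra=\tr P$ and
\[
\EE\big[\la C\zeta,\zeta\ra\la P\zeta,\zeta\ra\big]=\tr C\tr P+\tr(CP).
\]
Averaging over the phase of $\zeta$ replaces $\mathcal G(\zeta,w)$ by $\la P\zeta,\zeta\ra$, with
\[
P=\la\sigma^\#w,w\ra\sigma^\#-\tfrac12(\sigma^\#w)(\sigma^\#w)^*.
\]
The identities $\partial_C\det\sigma=\tr(C\sigma^\#)$ and $\sigma^\#C\sigma^\#=\tr(C\sigma^\#)\sigma^\#-\det\sigma\,C^\#$ give $\tr(CP)=\partial_CF_w$. This proves the first two formulas. The third follows because the factor $|\zeta|^2$ multiplies the mean of a quartic form by 4. \hfill$\square$

\subsection{A logarithmic expansion}\label{a-log}

\begin{lemma}\label{log}
Let $\phi(a,b,t)$ be smooth with compact support. There is a smooth function $\Psi(\Lambda,t)$ such that, as $\Lambda\to0^+$ and uniformly in $t$, the integral of $\phi$ over $\{a>0,\ b>0,\ ab>\Lambda\}$ equals
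\[
\Psi(\Lambda,t)+\big(\phi(0,0,t)\Lambda+\tfrac12\phi_{ab}(0,0,t)\Lambda^2\big)\log\Lambda+O(\Lambda^3|\log\Lambda|).
\]
\end{lemma}

\noindent{\bf Proof.} After rescaling, $\phi$ is supported in $|a|,|b|\le1$. The integral over $[0,1]^2$ is smooth in $t$, and we subtract from it the integral over the part where $ab<\Lambda$. By Taylor's formula,
\[
\phi=\sum_{j=0}^1(ab)^j\big(\phi_j(t)+a\,f_j(a,t)+b\,g_j(b,t)\big)+O(a^2b^2),
\]
with smooth coefficients, where $\phi_0=\phi(0,0,t)$ and $\phi_1=\phi_{ab}(0,0,t)$.

On $\{ab<\Lambda\}$, the integral of $(ab)^j$ is $\int_0^\Lambda u^j\log(1/u)\,du$, which gives the logarithmic terms. The integral of $(ab)^ja\,f_j$ is
\[
\frac1{j+1}\Big(\int_0^\Lambda a^{j+1}f_j\,da+\Lambda^{j+1}\int_\Lambda^1f_j\,da\Big),
\]
which is smooth, and likewise for $g_j$. The remainder gives $O(\Lambda^3|\log\Lambda|)$. \hfill$\square$

\subsection{Codimension of $\mathcal T$}\label{a-codim}

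\begin{lemma}\label{codim}
For $p\ge5$, the semialgebraic set $\overline{\mathcal T}$ has codimension at least $p+4$ in $so(p)^2$.
\end{lemma}

\noindent{\bf Proof.} Fix $m\ge2$ and an open interval $J$ with rational endpoints. Consider the semialgebraic set of pairs such that, for all $s\in J$, the largest eigenvalue of $i(L_1+sL_2)$ is positive and has multiplicity $m$. Countably many such sets cover $\mathcal T$, and closure does not increase the dimension of a semialgebraic set. So it is enough to bound the codimension of each of them.

Let $E_s$ be the eigenspace, and let $P_s\subset\R^p$ be the real space with complexification $E_s\oplus\bar E_s$. It has dimension $2m$ and depends analytically on $s\in J$. Put $Y=\sum_sP_s$.

\medskip\noindent{\bf Case 1: $Y=\R^p$.} In this case we allow any $p\ge4$. Let $\mathfrak g_s\subset so(p)$ be the copy of $su(E_s)$ that acts on $P_s$ and vanishes on $P_s^\perp$. By (P1), the tangent space at $L$ to a smooth stratum of our set is orthogonal to all the spaces
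\[
\mathcal N_s=\{(X,sX):X\in\mathfrak g_s\}.
\]
We bound the dimension of their sum from below, imitating Castelnuovo's classical count of the conditions imposed on quadrics by points in general position. Since $SU(m)$ is transitive on spheres, $\mathfrak g_su$ is a hyperplane of $P_s$ whenever $u\notin P_s^\perp$.

Let $d_1+\dots+d_j$ be the maximal dimension of a sum of $j$ spaces $P_s$, and let $N$ be the least $j$ for which it equals $p$. Then $d_1=2m$, and $d_j\ge1$ for $j\le N$. By analyticity, there are distinct $s_0,\dots,s_{2N-1}\in J$ such that every subfamily of the $P_{s_i}$ has a sum of maximal dimension.

We add the spaces $\mathcal N_{s_i}$ one at a time. The first has dimension $m^2-1\ge2m-1$. For $i\ge1$, put $j=\max(1,i-N+1)$, and split $\{1,\dots,i-1\}$ into a set $\mathcal B$ with $j-1$ elements and a set $\mathcal A$ with at most $N-1$ elements. Choose $u$ orthogonal to the $P_{s_l}$, $l\in\mathcal A$, but not to $P_{s_i}$. For every $u'$ orthogonal to the $P_{s_l}$, $l\in\mathcal B$, the linear form
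\[
(X_1,X_2)\mapsto\la(X_2-s_0X_1)u,u'\ra
\]
vanishes on $\mathcal N_{s_0},\dots,\mathcal N_{s_{i-1}}$. On $\mathcal N_{s_i}$ it equals $(s_i-s_0)\la Xu,u'\ra$. The projections of these vectors $u'$ on $P_{s_i}$ fill a space of dimension $d_j$. Hence adding $\mathcal N_{s_i}$ raises the dimension by at least $d_j-1$.

The codimension is therefore at least
\[
N(2m-1)+\sum_{j=1}^N(d_j-1)=p+(2m-2)N .
\]
This is always at least $p+2$. If $p\ge5$, then $2mN\ge p$ forces $N\ge2$ or $m\ge3$, and it is at least $p+4$.

\medskip\noindent{\bf Case 2: $\dim Y=D<p$.} The choice of $Y$ involves $D(p-D)$ parameters. The compression of $L$ to $Y$ has the same largest eigenvalues and the same spaces $P_s$. By Case 1, it lies in a set of codimension at least $D+2$ in $so(Y)^2$.

Fix $Y$ and this compression. The matrix $L_1+sL_2$ preserves $P_s$. So, for every $f\in Y^\perp$, the pair $(L_1f,L_2f)$ is orthogonal to the span of the vectors $(e,se)$, with $s\in J$ and $e\in P_s$. For any $s_0\in J$, the map $(e_1,e_2)\mapsto e_2-s_0e_1$ sends this span onto $Y$, and its kernel has dimension at least $2m\ge4$. The span thus has dimension at least $D+4$, which imposes at least $(p-D)(D+4)$ independent linear conditions on the off-diagonal blocks of $L$.

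The codimension is at least
\[
D+2+(p-D)(D+4)-D(p-D)=p+2+3(p-D)\ge p+5 .
\]
This proves the lemma. \hfill$\square$

\end{document}
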